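# The Markov theorem for plats in a 3-manifold, by overpasses and underpasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattabriga and Gabrovšek found moves on surface braids that generate isotopy of their plat closures in a closed orientable 3-manifold. We give a short proof of their theorem, with fewer moves. A link diagram on the Heegaard surface, cut into overpasses and underpasses, determines a braid. The first two Reidemeister moves do not change this braid. The third move and the slide over a handle are two cases of one operation, which multiplies the braid by a single explicit word.

## 1. The theorem

Let $M=V^*\cup(\Sigma\times[0,1])\cup V$ be a genus $g$ Heegaard splitting of a closed connected orientable 3-manifold. Let $c_1,\dots,c_g\subset\Sigma$ bound a complete system of meridian discs of the upper handlebody $V$, and let $c_1^*,\dots,c_g^*$ do the same for $V^*$. None of these curves separates $\Sigma$. We identify the complement of the spines of $V$ and $V^*$ with $\Sigma\times\mathbb R$. Links are tame and unoriented, and we round corners without comment.

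Fix an arc $\ell\subset\Sigma$ starting at a point $P_1$, with points $P_1,P_2,\dots$ in order along it. Put
$$\gamma_i=[P_{2i-1},P_{2i}]\subset\ell,\qquad \Gamma_n=\gamma_1\cup\dots\cup\gamma_n .$$
Let $B_m$ be the braid group of $\Sigma$ based at $\{P_1,\dots,P_m\}$. Braids are read from top to bottom. The *plat closure* $\widehat\beta$ of $\beta\in B_{2n}$ is the geometric braid in $\Sigma\times[0,1]$ together with $\Gamma_n\times\{0,1\}$.

We use the generators of [Be, CG]. The half twist $\sigma_i$ exchanges $P_i$ and $P_{i+1}$. The braids $a_j,b_j$ ($1\le j\le g$) take $P_1$ round the standard simple loops of the $j$-th handle, which meet $\ell$ only at $P_1$. For $x=a_j$ or $b_j$, the orientation conventions are such that $\sigma_1^{-1}x\sigma_1^{-1}$ takes $P_2$ round a loop parallel to $x$.

Isotope each $c\in\{c_i,c_i^*\}$ to meet $\ell$ only at $P_1$. Let $\bar c$ be the word in the $a_j,b_j$ that spells this loop in the complement of the part of $\ell$ from $P_2$ onwards. Thus in $\bar c$ the first strand runs once round $c$ and the others are vertical. On two strands this is the representative of $c$ constructed in [CG, Lemma 2]. Section 5 shows that any other two-strand representative may be used instead.

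The following reversible moves act on words $w$, each given with its number $2n$ of strands.

* **(M0)** Replace $w$ by another word for the same braid, that is, apply the relations of $B_{2n}$.
* **(M1)–(M5)** Multiply $w$ on the left or right by, respectively,
$$\sigma_1,\qquad \sigma_{2i}\sigma_{2i+1}\sigma_{2i-1}\sigma_{2i},\qquad \sigma_2\sigma_1^2\sigma_2,\qquad a_j\sigma_1^{-1}a_j\sigma_1^{-1},\qquad b_j\sigma_1^{-1}b_j\sigma_1^{-1}.$$
* **(M6)** Replace $w$ by the word $T_k(w)\sigma_{2k}$ on $2n+2$ strands, where $1\le k\le n$. The substitution $T_k$ fixes $a_j$, $b_j$ and the $\sigma_i$ with $i<2k$. It sends $\sigma_i$ to $\sigma_{i+2}$ for $i>2k$, and $\sigma_{2k}$ to $\sigma_{2k}\sigma_{2k+1}\sigma_{2k+2}\sigma_{2k+1}^{-1}\sigma_{2k}^{-1}$.
* **(S)** Replace $w$ by $\bar c_i\,w$ or by $w\,\bar c_i^{\,*}$.

The moves (S) are the plat slide moves $psl_i$ and $psl_i^*$ of [CG], since a plat sum with a two-strand braid is just a product of words.

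**Theorem.**

(a) *Two words have isotopic plat closures in $\Sigma\times\mathbb R$ if and only if they are related by (M0)–(M6).*

(b) *They have isotopic plat closures in $M$ if and only if they are related by (M0)–(M6) and (S).*

(c) *In both statements (M6) is needed only for $k=n$, where it reads $w\leftrightarrow w\sigma_{2n}$. If $g\ge1$, then (M3) is not needed in (b).*

### Earlier work and what is new

For $S^3$ the theorem is due to Birman [Bi], building on Hilden [Hi]. Plats of surface braids were studied by Bellingeri and Cattabriga [BC]. Parts (a) and (b) are Theorems 2 and 3 of Cattabriga and Gabrovšek [CG], and (b) is their main theorem. An analogue for handlebodies is in [CL].

The only earlier proof of (b) that we know is that of [CG]. It rests on the extension to surfaces of Birman's technical Lemma 8, which reduces an isotopy to "spike" and stabilization moves and which [CG] does not reprove. It then analyses spike moves, normalizes stabilizations in three steps, and normalizes the bands of handle slides in two more lemmas. For $S^3$, Hovland [Ho] gives another route, through the stable equivalence theorem for bridge positions [Ha, Z].

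What is new here is the proof, which also yields (c). It needs neither Birman's lemma, nor Hilden's generators, nor any theorem on bridge positions. Apart from general position and isotopy extension, it uses only two standard facts.

* **Generators** [Be]. The elements $\sigma_1,\dots,\sigma_{m-1},a_j,b_j$ generate $B_m$. They also generate the $m$-strand braid group of the once-punctured surface $\Sigma\setminus J$, where $J$ is a closed subarc of $\ell$ beyond $P_m$.
* **Reidemeister's theorem** [R]. Diagrams on $\Sigma$ of links isotopic in $\Sigma\times\mathbb R$ are related by isotopies of $\Sigma$ and the moves R1, R2, R3, performed in discs. The usual proof is local and applies to every surface.

Cutting a diagram into overpasses and underpasses is classical [CF]. Morton [Mo] used it, together with Reidemeister's theorem, to prove Markov's theorem for ordinary closed braids. Hovland [Ho] remarks that stable equivalence of bridge positions in $S^3$ can be understood through Reidemeister moves.

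## 2. The braid of a pair of arc systems

An *arc system* is a union of $n\ge1$ disjoint embedded closed arcs in a surface. Along a path of arc systems, the endpoints describe a path of $2n$-point configurations, which we call the *trace*. Every path of arc systems extends to an ambient isotopy.

**Lemma 1.** (a) *Any two systems of $n$ arcs in a connected surface are joined by a path, and one may prescribe which arc goes to which.*

(b) *The traces of loops at $\Gamma_n$ in $\Sigma$ form the subgroup $F_n\subset B_{2n}$ generated by the words in (M1), (M2), (M4) and (M5).*

*Proof.* Shrink each arc towards its midpoint. Short arcs can be moved around like points, which gives (a).

Shrinking also identifies the space of arc systems, up to homotopy, with the space of $n$ distinct unordered points, each carrying a tangent line. This is a bundle over the configuration space of $n$ points, with fibre $(\mathbb{RP}^1)^n$. Its fundamental group is therefore generated by the half turns of the arcs and any lifts of the generators of $B_n$.

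As lifts, take the exchange of $\gamma_i$ with $\gamma_{i+1}$, whose trace is $\sigma_{2i}\sigma_{2i+1}\sigma_{2i-1}\sigma_{2i}$, and the motion of $\gamma_1$ round $x=a_j$ or $b_j$, whose trace is $x\sigma_1^{-1}x\sigma_1^{-1}$. All half turns are conjugate, by exchanges, to that of $\gamma_1$, whose trace is $\sigma_1$. ∎

A *pair* $(O,U)$ consists of two arc systems in $\Sigma$ with the same set of endpoints. Their interiors may meet in any way. It defines a link
$$L(O,U)=(O\times\{1\})\cup(\partial O\times[0,1])\cup(U\times\{0\}).$$
A *braid of the pair* is the trace of a path from $\Gamma_n$ to $O$, followed by the trace of a path from $U$ to $\Gamma_n$. This construction has five immediate properties.

**(P1)** The braids of a pair form one double coset $F_n\beta F_n$, by Lemma 1.

**(P2)** This double coset is unchanged along a path of pairs $(O_s,U_s)$, because the traces of $O_s$ and $U_s$ coincide and cancel. In particular, we may apply an ambient isotopy to both systems, or isotope either system alone while fixing its endpoints.

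**(P3)** The closure of any braid of $(O,U)$ is isotopic to $L(O,U)$ in $\Sigma\times\mathbb R$. Indeed, let $O_s$ be the chosen path from $\Gamma_n$ to $O$. Discard its trace up to time $s$ and close the top with $O_s$. As $s$ varies this is an isotopy. Do the same at the bottom.

**(P4)** Every $\beta\in B_{2n}$ is the trace of a path from some $U$ to $\Gamma_n$, and so is a braid of $(\Gamma_n,U)$. To find $U$, extend $\beta^{-1}$ to an ambient isotopy and apply it to $\Gamma_n$.

**(P5)** The braids of $(U,O)$ are the inverses of those of $(O,U)$.

Write $\sim$ for the equivalence of words generated by (M0)–(M5) and $w\leftrightarrow w\sigma_{2n}$. By (P1), each pair determines a $\sim$-class, so we use $\sim$ for pairs too.

## 3. Two operations on pairs

Each operation is computed by moving the pair, using (P2), into a single model position.

**Lemma 2 (a new overpass).** *Let $\delta$ be a closed subarc of the interior of $U$, disjoint from $O$. Then*
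$$(O,U)\sim\big(O\cup\delta,\ \overline{U\setminus\delta}\big).$$

*Proof.* Let $U$ have $n$ arcs. Drag $\Gamma_{n+1}$ by the half twist $\sigma_{2n}^{-1}$, and call the result $W$. It consists of $\Gamma_{n-1}$, an arc from $P_{2n-1}$ to $P_{2n+1}$ on one side of $\ell$, and an arc from $P_{2n}$ to $P_{2n+2}$ on the other side. Adding $\gamma_{n+1}$, drawn double below, joins these two arcs into a hook.

```
      ____________________
     /                    \
 P(2n-1)     P(2n)      P(2n+1)======P(2n+2)
                \______________________/
```

The system $W\cup\gamma_{n+1}$ is isotopic to $\Gamma_n$ with its endpoints fixed. By Lemma 1(a), followed by a slide along the hook, an ambient isotopy takes $U$ to $W\cup\gamma_{n+1}$ and $\delta$ to $\gamma_{n+1}$. So assume they are in this position.

Now $O$ lies in the connected surface $\Sigma\setminus\gamma_{n+1}$. Choose a path from $\Gamma_n$ to $O$ in that surface, and write its trace as a word $w$ in the generators of that surface's braid group. Then $w$ is a braid of $(O,U)$.

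Adding the stationary arc $\gamma_{n+1}$ gives a path from $\Gamma_{n+1}$ to $O\cup\delta$, whose trace is the same word $w$ on $2n+2$ strands. The path from $W=\overline{U\setminus\delta}$ back to $\Gamma_{n+1}$ has trace $\sigma_{2n}$. Hence $w\sigma_{2n}$ is a braid of the new pair. ∎

Suppose that the intersection of a simple closed curve $c$ with an arc system is exactly one whole arc $c'$ of the system. The *flip across $c$* replaces $c'$ by the complementary arc $c''$ of $c$. The flip is *small* if $c$ bounds a disc containing exactly one other arc of the system.

**Lemma 3 (flips).** *For suitable choices of braids of the two pairs:*

* *a small flip of $O$ or of $U$ is one move (M3);*
* *a flip of $O$ across a curve isotopic to $c_i$, or of $U$ across a curve isotopic to $c_i^*$, is one move (S).*

*Proof.* We first describe the model. Let $\lambda$ be an oriented simple loop meeting $\Gamma_n$ only at an endpoint $P$ of one of its arcs $\gamma$. Let $\bar\lambda$ be the braid in which $P$ runs once round $\lambda$.

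Let $\gamma'$ be the arc that starts at the other end of $\gamma$, runs alongside $\gamma$ to join $\lambda$ just after $P$, and follows $\lambda$ round to $P$. Choose the side of $\gamma$ so that $\gamma\cup\gamma'$ is a simple closed curve. This curve is isotopic to $\lambda$. Let $\Gamma'$ be the flip of $\Gamma_n$ across it.

Swing $\gamma$ onto the initial part of $\gamma'$, then let it grow along $\gamma'$. This is a path from $\Gamma_n$ to $\Gamma'$ with trace $\bar\lambda$. So if $\beta$ is the trace of a path from $U$ to $\Gamma_n$, then
$$\beta\ \text{ is a braid of }(\Gamma_n,U)\qquad\text{and}\qquad\bar\lambda\beta\ \text{ is a braid of }(\Gamma',U).\tag{$*$}$$
For a small flip, take $\lambda$ to be the loop at $P_3$ encircling $\gamma_1$, so that $\bar\lambda=\sigma_2\sigma_1^2\sigma_2$. For a flip across a curve isotopic to $c_i$, take $\lambda=c_i$, so that $\bar\lambda=\bar c_i$.

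An ambient isotopy carries any flip of $O$ of either kind to its model. First move $c$ onto $\gamma\cup\gamma'$, taking disc to disc if the flip is small. Next slide along this curve until $c'=\gamma$. Finally use Lemma 1(a), in each component of the complement of the curve, to move the other arcs of $O$ onto those of $\Gamma_n$. This is possible because $c_i$ does not separate, while for a small flip each side contains the correct number of arcs. Now $(*)$ proves the claim for $O$.

For $U$, exchange the two systems, use $c_i^*$ in place of $c_i$, and apply (P5). ∎

## 4. Proof of the theorem

### The moves preserve the link

For (M0) this is clear. For (M1), (M2), (M4) and (M5) it follows from (P1), (P3) and (P4).

For (M3) and (S) on the left, use (P4) and $(*)$. The links $L(\Gamma_n,U)$ and $L(\Gamma',U)$ differ by pushing $\gamma\times\{1\}$ to $\gamma'\times\{1\}$ across a disc properly embedded in $V$. For (M3) this disc can be taken in $\Sigma\times\mathbb R$. The moves on the right are symmetric, by (P5).

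For (M6), note that $T_k(\sigma_{2k})$ exchanges $P_{2k}$ and $P_{2k+3}$ along an arc passing beside $\gamma_{k+1}$. So in $T_k(w)$ the arc $\gamma_{k+1}$ can stay still while the other points perform $w$ in its complement. In the closure of $T_k(w)\sigma_{2k}$, push the upper copy of $\gamma_{k+1}$ down to just above the final $\sigma_{2k}$. The result is $\widehat w$ with a kink in its $k$-th lower arc.

### A diagram determines a class of words

A *marking* of a link diagram on $\Sigma$ cuts every component, at finitely many non-crossing points, into arcs called alternately *overpasses* and *underpasses*. At each crossing the upper branch must lie in an overpass and the lower branch in an underpass. The overpasses $O$ and the underpasses $U$ form a pair, and $L(O,U)$ is the link of the diagram.

Markings exist: take a short overpass at each crossing, and one on each component that still has none. Below, a marking prescribed on part of a diagram is always completed in this way.

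**Lemma 4.** *All markings of a diagram give $\sim$-equivalent pairs.*

*Proof.* Call the components of the diagram minus its crossings *edges*. Sliding cut points along edges is harmless, by (P2). On each edge, the parity of the number of cut points is determined by the diagram. So any two markings agree after sliding and inserting pairs of adjacent cut points. An insertion in an underpass is covered by Lemma 2.

An insertion in an overpass creates a short underpass $\delta$. We claim that $\delta$ can be moved past the next crossing $x$ along the original overpass. Slide $\delta$ close to $x$. By Lemma 2, insert short overpasses in the lower strand on both sides of $x$, so that the underpass through $x$ is a short arc $c'$. Let $c''$ be the arc with the same ends that goes round the far side of $\delta$, crossing the upper strand once. Replacing $c'$ by $c''$ is a small flip of $U$, since $c'\cup c''$ encloses only the underpass $\delta$. Up to isotopy of $\Sigma$, the result is the same diagram with $\delta$ on the other side of $x$. Removing the two auxiliary overpasses proves the claim.

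Move $\delta$ in this way until no crossing separates it from an end of the original overpass. The short overpass between $\delta$ and that end can then be removed by Lemma 2. This restores the original marking, up to sliding. ∎

Write $[D]$ for the $\sim$-class thus determined by a diagram $D$.

Every word $w$ lies in $[D]$ for some diagram $D$ of $\widehat w$. Indeed, take a pair $(O,U)$ with braid $w$, by (P4). Isotope $O$, fixing its endpoints, into general position with respect to $U$, and draw $O$ over $U$. This is a marked diagram of $\widehat w$, by (P2) and (P3).

### Proof of (a)

It remains to show that $[D]$ is invariant under Reidemeister moves, since isotopies of $\Sigma$ are covered by (P2). By Lemma 4 we may choose convenient markings. We choose them to agree outside the disc of the move.

**R1.** Put one cut point $p$ on the loop of the kink, and one cut point, which we may also take to be $p$, on the unkinked strand. Before and after the move, each of $O$ and $U$ meets the disc in one arc from a fixed boundary point to $p$. Any two such arcs are isotopic with endpoints fixed, so (P2) applies.

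**R2.** Put the upper strand in $O$ and the lower strand in $U$. Each system meets the disc in one arc with fixed ends, so (P2) applies again.

**R3.** The move takes an arc $c'$ of the top strand across the crossing $x$ of the other two strands, to an arc $c''$. Make $c'$, respectively $c''$, a whole overpass. The only overpass inside the circle $c'\cup c''$ is the short one at $x$. So the move is a small flip of $O$, and Lemma 3 applies. ∎

### Proof of (b)

Take the spines to be wedges of circles dual to the meridian discs. Choose the product structure on their complement so that, near an edge of a spine, the lines $\{x\}\times\mathbb R$ are the radii of the meridian discs of that edge.

By general position, an isotopy of a link in $M$ meets the spines at only finitely many moments, and at each of them one strand crosses one edge. Between these moments the class $[D]$ is constant, by the proof of (a).

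Consider a crossing of the $i$-th edge of the spine of $V$. We may assume that the strand sweeps across a small meridian disc of the edge while the rest of the link stays fixed. The boundary of this disc is $c\times\{T\}$, where $c$ is parallel to $c_i$ and the rest of the link lies below level $T$. The strand moves from $c'\times\{T\}$ to $c''\times\{T\}$, where $c'$ and $c''$ are complementary arcs of $c$.

Perturb the rest of the link so that both projections are diagrams. They have the form $D_0\cup c'$ and $D_0\cup c''$, with $c'$ and $c''$ passing over $D_0$ wherever they cross it. This is the usual disc slide; compare [X] for lens spaces.

Make $c'$, respectively $c''$, a whole overpass. Take the other overpasses short, disjoint from $c$, and the same in both diagrams. The two pairs then differ by a flip of $O$ across $c$. By Lemma 3 this is a move (S). For the spine of $V^*$, exchange "over" and "under". ∎

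### Proof of (c)

The arguments above used (M6) only in Lemma 2, with $k=n$. They used (M3) only for small flips.

Suppose $g\ge1$, and consider a small flip $c'\to c''$ of $O$, with disc $\Delta$. Choose a simple closed curve $c'\cup e$ isotopic to $c_1$ that meets $\Delta\cup O$ only in $c'$. It exists because $\Delta$ and the arcs outside it can be shrunk and moved anywhere. The curve $e\cup c''$ is also isotopic to $c_1$. So the small flip is the composite of two flips $c'\to e\to c''$, each of which is a move (S). For $U$, use $c_1^*$. ∎

This completes the proof of the theorem. Every link can be pushed off the spines and then has a marked diagram, so (P3) also shows that every link in $M$ is a plat closure [CG, Theorem 1].

## 5. Addendum: other words for the meridians

Nothing above depends on this section. It settles a point not discussed in [CG]: the two-strand representatives in (S) may be chosen arbitrarily. The argument is a sweep-out in the style of Gabai [G].

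**Proposition.** *Let $c$ be one of the curves $c_i,c_i^*$. Let $v$ be any two-strand word whose plat closure is isotopic to $c$ in $\Sigma\times\mathbb R$. Then part (b) of the theorem holds with $v$ in place of $\bar c$.*

*Proof.* The group $B_2$ acts, by stacking, on arcs in $\Sigma\times[0,\infty)$ with ends $P_1,P_2$, taken up to isotopy fixing the ends. Let $H$ be the stabilizer of the pushed-in arc $\gamma_1$.

If a word $h$ represents an element of $H$, then $hw$ and $w$ have isotopic closures in $\Sigma\times\mathbb R$. To see this, push the upper arcs $\gamma_2,\dots,\gamma_n$ down below $h$ and straighten the first arc. By reflection the same holds for $wh$. So by (a), multiplication by such words follows from (M0)–(M6).

It therefore suffices to show that $v=h\bar ch'$ in $B_2$ with $h,h'\in H$. We can then represent $h$ by the word $vh'^{-1}\bar c^{-1}$, so that the equation holds on any number of strands.

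Let $(O,U)$ be a pair of single arcs with braid $v$, and put $K=L(O,U)$. By hypothesis, $K$ cobounds an embedded annulus $A$ with a copy of $c$ at a high level. After turning $A$ about $K$, we may assume that $A$ contains $O\times[1-\varepsilon,1]$ and $U\times[0,\varepsilon]$. We may also assume that height is a Morse function on $A$ between levels $0$ and $1$, with distinct critical values.

Each regular level $t\in(0,1)$ meets $A$ in circles and one arc $e_t$, which joins the two points of $\partial O$. Call $t$ *upper* if the part of $K$ above level $t$ is parallel to $e_t$ in $\Sigma\times[t,\infty)$. Define *lower* similarly. Levels near $1$ are upper, and levels near $0$ are lower.

*Every regular level is upper or lower.* The arc $e_t$ cuts a disc $E$ off $A$. Each circle in which $E$ meets the level is null-homotopic, so it bounds a disc in the level. Surger $E$ along those level discs that miss $e_t$, innermost first. If no circles remain, $E$ is the required parallelism. Otherwise take a circle innermost in $E$. Its disc in $E$ and its level disc, which contains $e_t$, together bound a ball on one side of the level. This ball contains the part of $K$ on that side. That arc is unknotted in the ball, because $c$, and hence $K$, is the unknot under a suitable embedding of $\Sigma\times\mathbb R$ in $S^3$. So the arc is parallel to $e_t$.

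Consequently there are an upper level and a lower level that either coincide or lie just on either side of one critical level. Let $e$ and $f$ be their arcs, projected to $\Sigma$. Since $A$ is two-sided, $e$ and $f$ can be given disjoint interiors: push them off the intermediate level set of $A$ to its two opposite sides.

The simple closed curve $e\cup f$ is homotopic to $O\cup U$, hence to $c$. Homotopic essential simple closed curves are isotopic [E]. So $(e,f)$ is ambient isotopic to the model pair $(\gamma',\gamma_1)$ of Lemma 3, and $\bar c$ is one of its braids.

Write $v=p_Op_U^{-1}$ and $\bar c=p_ep_f^{-1}$, where $p_X$ is the trace of a path from $\gamma_1$ to $X$. Then
$$v=(p_Op_e^{-1})\ \bar c\ (p_fp_U^{-1}).$$
The first factor lies in $H$ because $e$ comes from an upper level. The last lies in $H$ because $f$ comes from a lower level. ∎
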